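\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Modular curves at primes dividing the level]{Hyperelliptic and trigonal modular curves at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx and Najman found all intermediate modular curves $X_\Delta(N)$ that become hyperelliptic or trigonal modulo a prime $p\nmid N$. We extend both classifications to the stable reduction at all primes with $p^2\nmid N$, and hence to every prime when $N$ is squarefree. There are five new hyperelliptic and eleven new trigonal cases.

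For arbitrary $p$ we show that the stable reduction of $X_\Delta(N)$ has gonality greater than $N^{1/3}/768$. We also prove the finiteness conjecture of Derickx and Najman without its hypothesis of good reduction: for each $d$, only finitely many modular curves have a stable reduction of gonality at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} $\gon_kX$ of a smooth projective curve over a field $k$ is the smallest degree of a non-constant function in $k(X)$. For a subgroup $\Delta$ of $(\Z/N\Z)^\times/\gen{-1}$, the \emph{intermediate modular curve} $X_\Delta(N)$ is the quotient of $X_1(N)$ by the diamond operators in $\Delta$.

Over $\C$ the curves $X_\Delta(N)$ of gonality $2$ or $3$ are known. The hyperelliptic ones are Ogg's nineteen curves $X_0(N)$, the curves $X_1(13)$, $X_1(16)$, $X_1(18)$, and $X_{\gen8}(21)$ \cite{Ogg,JKS20}. Those of gonality $3$ are the non-hyperelliptic ones of genus $3$ and $4$ \cite{HS,JKS04,JK}. Abramovich \cite{Abr} proved that the complex gonality of a modular curve is at least a constant times its index.

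In characteristic $p$, Poonen \cite{Poonen} proved that the gonality of modular curves tends to infinity when $p$ is fixed, and suggested a linear bound independent of $p$. Derickx and Najman \cite{DN} proved that, among all $X_\Delta(N)$ and all $p\nmid N$, the gonality drops to $2$ only for $X_{\gen4}(37)$ at $p=2$, and drops to $3$ only for $X_0(73)$ at $p=2$. They conjectured that for each $d$ only finitely many modular curves have gonality $d$ at some prime of good reduction.

A curve $X$ of genus $g\geq2$ over $\overline\Q$ has a canonical reduction at the remaining primes too, namely its stable reduction. The \emph{gonality of a stable curve} is the least $d$ such that its moduli point lies in the closure, in $\overline{\mathcal M}_g$ over $\Z$, of the locus of smooth curves of gonality at most $d$. We write $\gon_pX$ for the gonality of the stable reduction of $X$ at any chosen place above $p$. Then $\gon_pX\leq\gon_\C X$, and $\gon_pX=\gon_{\overline\F_p}X$ in the case of good reduction. Whenever we use this notation, $g\geq 2$ is understood.

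\begin{question}
For which modular curves $X$ and which primes $p$, good or bad, is $\gon_pX$ equal to a given integer $d$?
\end{question}

We answer this for intermediate modular curves when $d=2,3$ and $p^2\nmid N$.

\begin{theorem}\label{t1}
Let $X=X_\Delta(N)$ and let $p$ be a prime with $p^2\nmid N$. Then
$2=\gon_pX<\gon_\C X$
if and only if $(X,p)$ is one of
\begin{gather*}
(X_1(20),5),\quad (X_1(21),7),\quad (X_{\gen5}(24),3),\\
(X_{\gen2}(33),3),\quad (X_0(34),2),\quad (X_{\gen4}(37),2).
\end{gather*}
\end{theorem}

\begin{theorem}\label{t2}
Let $X=X_\Delta(N)$ and let $p$ be a prime with $p^2\nmid N$. Then
$3=\gon_pX<\gon_\C X$
if and only if $(X,p)$ is one of
\begin{gather*}
(X_1(17),17),\quad (X_1(19),19),\quad (X_1(22),11),\quad (X_1(26),13),\\
(X_1(28),7),\quad (X_{\gen{12}}(29),29),\quad (X_{\gen2}(31),31),\quad (X_{\gen5}(31),31),\\
(X_{\gen{10}}(37),37),\quad (X_{\gen6}(37),37),\quad (X_0(58),2),\quad (X_0(73),2).
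\end{gather*}
\end{theorem}

The last pair in each list is the one from \cite{DN}, whose result we use when $p\nmid N$. The next two theorems place no restriction on $p$ or on the gonality.

\begin{theorem}\label{t3}
Write $N=p^nM$ with $p\nmid M$. Let $\Delta'$ be the image of $\Delta$ modulo $M$, and let $\mu'$ be the degree of $X_{\Delta'}(M)\to X(1)$. Then
\[
\gon_pX_\Delta(N)>
\begin{cases}
\mu'/96&\text{if }n=0,\\
(p+1)\mu'/96&\text{if }n=1,\\
p^{\lfloor n/2\rfloor}\mu'/768&\text{if }n\geq2.
\end{cases}
\]
In particular $\gon_pX_\Delta(N)>N^{1/3}/768$ for every prime $p$. On the other hand, for $p\geq13$,
\[
\gon_pX_1(p)\leq(p-1)/2\qquad\text{and}\qquad\gon_pX_0(p^2)\leq2p.
\]
\end{theorem}

So the linear bound suggested by Poonen persists for $X_0(N)$ at the primes dividing $N$ exactly once. It fails for $X_1(p)$ and $X_0(p^2)$, where $\gon_p$ has the order of the square root of the index. The finiteness conjecture nevertheless holds at all primes.

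\begin{theorem}\label{t4}
For every $d$ there are only finitely many congruence subgroups $\Gamma\leq\PSL_2(\Z)$ such that $\gon_pX_\Gamma\leq d$ for some prime $p$.
\end{theorem}

We do not classify the hyperelliptic and trigonal reductions with $p^2\mid N$. By Theorem~\ref{t3} there are finitely many, and some exist: the Klein quartic is an intermediate curve of level $49$ with hyperelliptic stable reduction at $7$ \cite{Elkies}. We also do not know whether the power of $p$ in Theorem~\ref{t3} is optimal for $n\geq3$.

The lower bounds rest on an inequality for two functions that agree at supersingular points (Proposition~\ref{wronskian}). The use of supersingular points goes back to Ogg \cite{Ogg}, and the determinant in our proof is modelled on that of St\"ohr and Voloch \cite{SV}. We form it in a symmetric power of the Gauss--Manin connection, which makes the result uniform in $p$. Degenerate fibres have been used to bound gonality before, notably in \cite{Baker,CKK}. For the classification in Section~\ref{sec:check}, the dual graph does not suffice and we need the positions of the nodes on the components.

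\section{Background and notation}

Throughout, $k=\overline\F_p$. The \emph{index} of a modular curve is its degree over $X(1)$.

\subsection{Stable curves}
A stable curve over $k$ has gonality at most $d$ if and only if it is the stable reduction of a curve of gonality at most $d$ over a complete algebraically closed valued field with residue field $k$. The following two lemmas belong to the theory of admissible covers \cite{HM}. For the facts on Berkovich curves used in the first, see \cite{ABBR}.

\begin{lemma}\label{necessary}
Let $C$ be a stable curve of gonality at most $d$. The normalization of each component of $C$ has gonality at most $d$.

Suppose that $C$ consists of smooth curves $C_1$ and $C_2$, with $P_j\in C_1$ glued to $Q_j\in C_2$ for $1\leq j\leq s$. Then there are non-constant maps $f_i\colon C_i\to\PP^1$, of degrees $d_i$, such that one of the following holds.
\begin{itemize}
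\item[(a)] $d\geq d_1+d_2+m$, where $m=\#\{j:f_1(P_j)\neq f_2(Q_j)\}$.
\item[(b)] $d\geq s$, and if $d=s$ then all poles of $f_1$ and $f_2$ are simple and lie at nodes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ have stable reduction $C$, and let $f\colon X\to\PP^1$ be non-constant of degree at most $d$. A component $C_i$ gives a point $x_i$ of type $2$ in the Berkovich curve $X^{\rm an}$. The map $f$ induces a non-constant map $f_i$ from the normalization of $C_i$ to $\PP^1$, whose degree is the multiplicity of $f$ at $x_i$. The multiplicities in any fibre add up to $\deg f$. This proves the first claim.

In the second situation, $X^{\rm an}\setminus\{x_1,x_2\}$ is a disjoint union of open discs and of $s$ open annuli $A_j$. Suppose that $f(x_1)=f(x_2)=\xi$. If $f_1(P_j)\neq f_2(Q_j)$, then the connected set $f(A_j)$ meets two components of the complement of $\xi$, so it contains $\xi$. Counting the fibre over $\xi$ gives (a).

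Otherwise let $\Omega$ be the open annulus between $f(x_1)$ and $f(x_2)$. Normalize $f_1$ and $f_2$ so that $\infty$ is the direction of $\Omega$. On each disc or annulus in $X^{\rm an}\setminus\{x_1,x_2\}$, the number of preimages of a point of $\Omega$ is constant. For a disc at a pole of $f_i$, it is at least the order of the pole. For $A_j$ it is at least the pole order of $f_1$ at $P_j$, at least that of $f_2$ at $Q_j$, and at least $1$ by connectedness. Adding these numbers gives (b).
\end{proof}

\begin{lemma}\label{sufficient}
Let $\pi\colon C'\to T$ be a finite map of degree $d$ between connected nodal curves, separable on each component, with $T$ of genus $0$. Assume that the nodes of $C'$ are the preimages of the nodes of $T$. Assume also that at each of them the two branches map to distinct branches with the same ramification index, prime to $p$. Then the stable model of $C'$ has gonality at most $d$.
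\end{lemma}

\begin{proof}
Let $E$ be a common multiple of the ramification indices $e$ at the nodes. Smooth $T$ over $k[[t]]$ with local equations $xy=t^E$. Away from the nodes this formal deformation is trivial, and we deform $\pi$ trivially there. At a node of $C'$ we use $uv=t^{E/e}$, $x=u^e$, $y=v^e$. These pieces glue because $\pi$ is \'etale on punctured neighbourhoods of the nodes. The resulting formal cover is algebraic, and its generic fibre is a smooth cover of $\PP^1$ of degree $d$.
\end{proof}

For two components, this applies whenever $f_1$ and $f_2$ have poles exactly at the nodes, with matching orders prime to $p$.

\subsection{Modular curves over $k$}\label{ss:smooth}
Let $M\geq3$ be prime to $p$ and let $\mu$ be the index of $X(M)$. The Hodge bundle $\omega$ has degree $\mu/12$. The Hasse invariant $A\in H^0(\omega^{p-1})$ has simple zeros at the $(p-1)\mu/12$ supersingular points and no other zeros \cite{KM}. The curve $X(M)$ has a model over $\F_{p^2}$ on which all supersingular points, and the action of $\SL_2(\Z/M\Z)$, are rational \cite[\S3]{Poonen}. Thus $X(M)$ and its quotients have a Frobenius endomorphism $F$ of degree $p^2$ fixing every supersingular point.

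Let $\mathcal H$ be the first de Rham cohomology of the universal curve, with its Gauss--Manin connection $\nabla$, logarithmic at the cusps. We use the following facts (see \cite[Appendix 1]{Katz73} and \cite[\S\S2--3]{Katz72}).
\begin{itemize}
\item $\mathcal H$ is an extension of $\omega^{-1}$ by $\omega$, and $\nabla$ induces $\omega^2\cong\Omega^1(\mathrm{cusps})$.
\item The conjugate filtration is a line subbundle $\mathcal C\cong\omega^{-p}$ of $\mathcal H$, locally generated by horizontal sections. The map $\mathcal C\to\mathcal H/\omega$ is $A$.
\item At the generic point the $p$-curvature of $\nabla$ is non-zero, with kernel and image $\mathcal C$.
\end{itemize}

The Igusa curve $X(p^e;M)$ is a cover of $X(M)$ with group $(\Z/p^e\Z)^\times$, totally ramified at the supersingular points and unramified elsewhere. For $e=1$ it is obtained by adjoining a $(p-1)$-th root of $A$ \cite[Chapter 12]{KM}. Put $K^p=\prod_{\ell\neq p}\SL_2(\Z_\ell)$. As in \cite{Poonen}, an open subgroup $J\leq\Z_p^\times\times K^p$ containing $-1$ defines a quotient $Z_J$ of an Igusa curve.

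\subsection{Reduction at primes dividing the level}\label{ss:bad}
Let $\Gamma\leq \SL_2(\Z)$ be a congruence subgroup containing $-1$, with closure $G\leq\SL_2(\Z_p)\times K^p$. For a line $x\in\PP^1(\Q_p)$ put
\[
J(x)=\{(\lambda,h'):\text{some }(h,h')\in G\text{ has }h\text{ acting on }x\text{ as the scalar }\lambda\}.
\]
The special fibre of the Katz--Mazur model of $X(p^nM)$ is a union of Igusa curves indexed by $\PP^1(\Z/p^n\Z)$. The stabilizer of a line acts on the corresponding component through its eigenvalue \cite[\S13.7]{KM}. Passing to the quotient, we find that up to a purely inseparable map $Z_{J(x)}$ is a component of a model of $X_\Gamma$. If it has positive genus, it appears in the stable reduction. So Lemma~\ref{necessary} gives
\begin{equation}\label{component}
\gon_pX_\Gamma\geq\gon_kZ_{J(x)}\qquad\text{for every }x.
\end{equation}

We say that $\Gamma$ has \emph{Iwahori level} at $p$ if $\Gamma_1(p)\cap\Gamma(M)\leq\Gamma\leq\Gamma_0(p)$ for some $M$ prime to $p$. In this case let $Y$ be the quotient of $X(M)_k$ by the image of $\Gamma$ modulo $M$. Let $\mu'$ be its index, $S$ its set of supersingular points, and $s=\#S\geq(p-1)\mu'/12$. The model of \cite[\S13.11]{KM} for $\Gamma_1(p)\cap\Gamma(M)$ is semistable, and so are its quotients \cite[Proposition 10.3.48]{Liu}. Hence the stable reduction of $X_\Gamma$ consists of two smooth curves $C_1,C_2$. They are cyclic covers of $Y$ and $Y^{(p)}$ of the same degree $I\mid p-1$, totally ramified at the supersingular points. The point above $x\in S$ is glued to the point above $\sigma(x)$, where $\sigma\colon Y\to Y^{(p)}$ is the Frobenius map.

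For $p\geq5$ let $2e_x$ be the order of the automorphism group of $x\in S$, so that $\sum_x1/e_x=(p-1)\mu'/12$. Above $x$, the map $X(p;M)\to C_1$ has ramification index $(p-1)e_x/I$. Therefore
\begin{equation}\label{rotation}
\text{a generator of }\operatorname{Gal}(C_1/Y)\text{ acts on the tangent line above }x\text{ by }\zeta^{e_x},
\end{equation}
where $\zeta$ is a primitive $I$-th root of unity independent of $x$. The same holds for $C_2$.

\section{Bounds for the gonality}

\begin{proposition}\label{wronskian}
Let $M\geq3$ be prime to $p$, and let $\mu$ be the index of $X(M)$. Let $u,w\colon X(M)_k\to\PP^1$ be non-constant maps, with $u$ separable and $w$ inseparable. If $u$ and $w$ agree at all but $m$ supersingular points, then
\[
p(\deg u+m)+\deg w>p(p+1)\mu/96.
\]
\end{proposition}

\begin{proof}
Choose an integer $a$ with $|p+1-4a|\leq2$ and put $r=2a-1$, so that $1\leq r\leq p$. For every prime $p$ we have $(p+1-4a)^2<p+1$, which is equivalent to
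\begin{equation}\label{choice}
8a(p+1-2a)>p(p+1).
\end{equation}
The bundle $\mathcal V=k^2\otimes\Sym^{a-1}\mathcal H$ has rank $r+1$, degree $0$ and a logarithmic connection $\nabla$. It has line subbundles
\[
\mathcal L=u^*\mathcal O(-1)\otimes\omega^{a-1},\qquad
\mathcal M=w^*\mathcal O(-1)\otimes\mathcal C^{a-1}.
\]
As $w$ is inseparable, $\mathcal M$ is locally generated by horizontal sections. Let $\xi$ and $\theta$ be local generators of $\mathcal L$ and $\mathcal M$, with $\theta$ horizontal. The local expressions
\[
W=\xi\wedge\nabla\xi\wedge\dots\wedge\nabla^{r-1}\xi\wedge\theta
\]
define a global section of $\det\mathcal V\otimes\mathcal L^{-r}\otimes\omega^{r(r-1)}\otimes\mathcal M^{-1}$.

We claim that $W\neq0$. At the generic point write $\xi=v\otimes\eta^{a-1}$ with $\eta$ a generator of $\omega$. The span of all $\nabla^j\xi$ is stable under the $p$-curvature $\psi$, which is zero on the factor $k^2$. Since $\eta\notin\mathcal C$ and $a-1<p$, the vectors $\psi^i(\eta^{a-1})$ span $\Sym^{a-1}\mathcal H$. So our span contains $v\otimes\Sym^{a-1}\mathcal H$. Since $u$ is separable, $v$ and its derivative are independent, and the span is all of $\mathcal V$. Hence $\xi,\nabla\xi,\dots,\nabla^r\xi$ is a basis. If $W=0$, then $\theta=\sum_{j\leq i}c_j\nabla^j\xi$ with $i<r$ and $c_i\neq0$. The coefficient of $\nabla^{i+1}\xi$ in $\nabla\theta=0$ would then be $c_i$, a contradiction.

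Now take a supersingular point at which $u=w$, with local parameter $t$, and differentiate with respect to $t$. The fibres of $\mathcal L$ and $\mathcal M$ coincide there, so we may assume $\xi(0)=\theta(0)$. The section
\[
y=\theta-\sum_{j=0}^{r-1}\frac{(-t)^j}{j!}\nabla^j\xi
\]
satisfies $y(0)=0$ and $\nabla y=-(-t)^{r-1}\nabla^r\xi/(r-1)!$. If $y$ had order $i$ with $0<i<r\leq p$, then $\nabla y$ would have order $i-1<r-1$. So $y$, and with it $W$, vanishes to order at least $r$.

Comparing these zeros with the degree of the line bundle gives
\[
r\Bigl(\frac{(p-1)\mu}{12}-m\Bigr)\leq r\deg u+\deg w+\frac\mu{12}\bigl(r(r-1)+(p-r)(a-1)\bigr).
\]
This rearranges to $r(\deg u+m)+\deg w\geq a(p+1-2a)\mu/12$. Now use $r\leq p$ and \eqref{choice}.
\end{proof}

\begin{proposition}\label{igusa}
If $J$ has index $D$ in $\Z_p^\times\times K^p$, then $\gon_kZ_J>D/96$.
\end{proposition}

\begin{proof}
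By pulling back functions we may assume $Z_J=X(p^e;M)$ with $M\geq3$. Let $f$ be a non-constant function, which we may assume is not a $p$-th power. Let $Z$ be the curve with function field $k(X(M))(f)$, and let $I$ be its degree over $X(M)$. We must show that the degree of $f$ on $Z$ exceeds $I\mu/96$.

If $I=1$, apply Proposition~\ref{wronskian} to $u=f$ and $w=f\circ F$, with $m=0$.

If $I>1$, then $\operatorname{Gal}(Z/X(M))$ has a non-trivial cyclic subgroup of order $I_0$, where $I_0=I$ for odd $p$ and $I_0\geq I/2$ for $p=2$. Take $\delta\neq1$ in it, of order $p$ if $p\mid I_0$. Every supersingular point is a fixed point of $\delta$ of multiplicity greater than $I_0/p$. If $p\nmid I_0$, this holds because $I_0<p$. If $p\mid I_0$, the upper ramification breaks are integers by the Hasse--Arf theorem, so the last lower break is at least $I_0/p$. The distinct maps $f$ and $f\circ\delta$ agree on a divisor of degree $2\deg f$, which contains the fixed scheme of $\delta$. Hence
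\[
2\deg f>\frac{I_0}p\cdot\frac{(p-1)\mu}{12}\geq\frac{I\mu}{48}.\qedhere
\]
\end{proof}

\begin{proposition}\label{iwahori}
If $\Gamma$ has Iwahori level at $p$, then $\gon_pX_\Gamma>(p+1)\mu'/96$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{necessary} with $d=\gon_pX_\Gamma$. In case (b) we have $d\geq(p-1)\mu'/12$, which suffices.

In case (a), change the coordinate on $\PP^1$ so that $f_1$ and $f_2$ are finite at the nodes. For general $c\in k$, the norms $h_i$ of $f_i-c$ are non-constant functions on $Y$ and $Y^{(p)}$ of degree at most $d_i$. At supersingular points their values are $(f_i-c)^I$. So $h_1=h_2\circ\sigma$ at all but at most $m$ points of $S$. After repeatedly extracting $p$-th roots of both functions, we may assume that one is separable. The situation is symmetric, since $F$ fixes $S$, so let $h_1$ be separable. Pull $h_1$ and $h_2\circ\sigma$ back to $X(M)$, with $M\geq3$. Proposition~\ref{wronskian}, divided by the degree of $X(M)\to Y$, gives
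$p(d_1+m)+pd_2>p(p+1)\mu'/96$.
\end{proof}

\section{Checking hyperellipticity and trigonality when $p$ exactly divides $N$}\label{sec:check}

In this section $X=X_\Delta(N)$ has genus $g\geq3$ and is not hyperelliptic over $\C$, and $N=pM$ with $p\nmid M$. We call $(X,p)$ \emph{exceptional} if $\gon_pX=2$, or if $\gon_pX=3$ and $g\geq5$. In the notation of \S\ref{ss:bad} we have $Y=Y^{(p)}=X_{\Delta'}(M)_k$. The Fricke involution exchanges $C_1$ and $C_2$. They therefore have the same genus $g_1$, and $g=2g_1+s-1$. We also write $S$ for the reduced divisor of nodes on either component.

\subsection{Components of positive genus}

\begin{proposition}\label{positive}
The exceptional pairs with $g_1>0$ are the pairs with $p\mid N$ listed in Theorems~\ref{t1} and~\ref{t2}, and their gonalities are as stated there.
\end{proposition}

\begin{proof}
Alternative (a) of Lemma~\ref{necessary} forces $d\geq4$. So if $d=\gon_pX\leq3$, then
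\begin{equation}\label{moves}
s\leq d,\qquad\text{and}\qquad h^0(C_1,S)\geq2\ \text{ if }s=d.
\end{equation}
Thus an exceptional pair has $s\leq2$, or $s=3$ and $g_1\geq2$. In particular $(p-1)\mu'\leq36$.

The number $s$ equals $g'-2g(Y)+1$, where $g'$ is the genus of the intermediate curve of level $N$ given by the full preimage of $\Delta'$. So the genus formula determines all possibilities. If $Y\neq X_0(M)$, then $s\leq3$ only for $N\in\{10,14,15,18\}$, where $g\leq2$. If $Y=X_0(M)$, then $s\leq3$ exactly in the following cases:
\begin{itemize}
\item $p=2$, with $M\leq29$ odd and $M\neq21$;
\item $p=3$ and $M\in\{1,2,4,5,7,8,11\}$;
\item $p\in\{5,7\}$ and $M\leq4$, or $p\in\{11,13\}$ and $M\leq2$;
\item $17\leq p\leq37$ and $M=1$.
\end{itemize}
Running through the subgroups $\Delta$ leaves the curves in Table~\ref{candidates}. Here $I$ is the index of $\Delta$. It determines $\Delta$ except for $N=24$, where $\Delta=\gen5$.

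\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
case&$s$&$(N,p,I,g_1)$\\\hline
A&2&$(20,5,4,1)$, $(24,3,2,1)$, $(34,2,1,1)$, $(33,3,2,2)$\\
B&2&$(21,7,6,2)$\\
B&3&$(26,13,6,4)$, $(28,7,6,4)$, $(37,37,6,4)$, $(37,37,9,7)$\\
C&3&$(22,11,5,2)$, $(31,31,3,2)$, $(31,31,5,2)$, $(58,2,1,2)$\\
D&3&$(29,29,7,3)$\\
E&2&$(17,17,8,2)$, $(19,19,9,3)$\\
F&3&$(23,23,11,5)$, $(29,29,14,10)$, $(31,31,15,12)$, $(37,37,18,19)$
\end{tabular}
\caption{Candidates with components of positive genus}\label{candidates}
\end{table}

In cases A--D we show that $\gon_pX\leq s$. Equality then follows from \eqref{moves}.

\emph{Case A.} On both components $S$ is the polar divisor of a function. This is clear if $g_1=1$. For $N=33$, the divisor $S$ is the ramification divisor of a double cover of the elliptic curve $X_0(11)$, so it is canonical. Apply Lemma~\ref{sufficient}.

\emph{Case B.} Here $Y\cong\PP^1$ and $s=(p-1)\mu'/12$, so all $e_x$ equal $1$. By Riemann--Hurwitz, $C_i\to Y$ has exactly one branch point outside $S$, which we place at $\infty$. By \eqref{rotation}, $C_i$ has an equation $y^I=\prod_{x\in S}(t-x)$. The function $1/y$ has polar divisor $S$, and Lemma~\ref{sufficient} applies.

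\emph{Case C.} Pairs of genus $2$ curves meeting in three points form an irreducible family. For a general member the nodes form a polar divisor on both components, so its gonality is at most $3$. This is a closed condition, so it holds for every member.

\emph{Case D.} The cover $C_i\to Y$ is branched only at $S$, where $e_x=1,1,3$. Place the third point at $\infty$. By \eqref{rotation} the cover is $y^7=(t-x_1)(t-x_2)$. So $1/y$ has simple poles at the first two nodes and a double zero at the third.

Glue $C_1$ and $C_2$ at the first two nodes only. This gives a double cover of two lines meeting at $\infty$. Add a disjoint copy of these two lines as a third sheet. At the point $0$ of each target line attach a new line. Cover it by a $\PP^1$ with a function having a double pole, glued to the third nodal point of $C_i$, and a simple pole, glued to the third sheet. This cover of degree $3$ satisfies the hypotheses of Lemma~\ref{sufficient}, and its stable model is the reduction of $X$.

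For the last two cases, note that if $h^0(C_1,S)\geq2$, then $H^0(C_1,S)$ contains a non-constant eigenfunction $h$ of $\operatorname{Gal}(C_1/Y)$. It has at least two poles, all simple. By \eqref{rotation}, the numbers $e_x$ at these poles are equal.

\emph{Case E.} The numbers $e_x$ are $1,3$ for $N=17$ and $1,2$ for $N=19$. So $h^0(C_1,S)=1$ and $\gon_pX\geq3$. For $N=17$ we get equality as in case C, using polar divisors $2P_1+P_2$ and $2Q_1+Q_2$. For $N=19$ let $\alpha$ be the weight one form on the Igusa curve with $\alpha^{p-1}=A$. On each component, the poles of $E_4/\alpha^4$ are at the nodes and have orders $2/e_x$. Lemma~\ref{sufficient} gives $\gon_pX=3$.

\emph{Case F.} We show that $h$ cannot exist, so that $\gon_pX\geq4$. For $N=23$ the numbers $e_x$ are $1,2,3$. In the other cases the Galois orbits outside $S$ have at least $I/3>3$ elements. As $\deg h\leq3$, the divisor of $h$ is supported on $S$. Having a simple pole at a totally ramified point, $h$ is a Kummer generator for $C_1\to Y$. The cover is then branched only at $S$, so $g_1=(I-1)/2$. This contradicts the table.
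\end{proof}

\subsection{Rational components}
Now suppose that $g_1=0$. Then $s=g+1\geq4$, and so $I=1$ by Riemann--Hurwitz. The reduction consists of two copies of $Y\cong\PP^1$, glued by the permutation $\sigma(x)=x^p$ of $S$. The permutation $\sigma^2$ is induced by a diamond operator. We need to decide when $\sigma$ is nearly a M\"obius transformation. The next lemma does this with the differential equation for the Hasse invariant \cite{Igusa}.

\begin{lemma}\label{ode}
Let $p\geq7$. Let $r$ be the total number of cusps and elliptic points of $Y$, and $s^*$ the number of non-elliptic points of $S$. Suppose that an automorphism $\varphi$ of $Y$ agrees with $\sigma$ on $S$ outside a $\sigma$-stable set of $m$ points. If
\[
s^*>2r+3m-2,
\]
then $\varphi$ permutes the cusps, and it permutes the elliptic points of each order.
\end{lemma}

\begin{proof}
Regard $A$ as a rational pluridifferential $u(x)\,dx^{(p-1)/2}$, where $x$ is any affine coordinate on $Y$. Away from the cusps and elliptic points, choose \'etale locally a generator $\eta$ of $\omega$ with $\eta^2=dx$. The de Rham pairing $\langle\eta,\nabla\eta\rangle$ is a non-zero constant, so $\nabla^2\eta=R\eta$ with $R$ regular. Up to the $p$-th power of a unit, $u$ is the pairing of $\eta$ with a horizontal generator of $\mathcal C$. Hence $u''=Ru$. At a non-elliptic point $x_0\in S$ we therefore have $u=c(x-x_0)+O((x-x_0)^3)$ with $c\neq0$.

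Put $v=\varphi^*A/A$. By this expansion, $dv/v$ vanishes at each non-elliptic point of $S$ where $\varphi=\sigma$. So it has at least $s^*-m$ zeros. Its poles are simple. They lie among the cusps, the elliptic points, the $m$ excluded points, and the preimages of these under $\varphi$. As $s^*-m>2(r+m)-2$, we get $dv=0$.

It follows that $\varphi$ preserves the function $y\mapsto1-2\ord_yA \bmod p$. Its value is $0$ at a cusp. At a point with $2e$ automorphisms it is $1/e$ or $-1/e$, according as the point is ordinary or supersingular. For $e\in\{1,2,3\}$ and $p\geq7$ all these values are distinct.
\end{proof}

\begin{proposition}\label{rational}
There are no exceptional pairs with $g_1=0$.
\end{proposition}

\begin{proof}
Suppose that $(X,p)$ is exceptional. As $s\geq4$, alternative (a) of Lemma~\ref{necessary} holds. If $\{d_1,d_2\}=\{1,2\}$, then $s\geq6$, and $\sigma$ or $\sigma^{-1}$ is induced by a map of degree $2$. Its second iterate has degree $4$ and agrees with an automorphism at more than five points, which is impossible. So $d_1=d_2=1$. Thus an automorphism $\varphi$ of $Y$ agrees with $\sigma$ on $S$ except at $m$ points, where either $m=0$, or $m=1$ and $s\geq6$.

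This $\varphi$ is unique, since two such maps agree at three points. It is therefore defined over $\F_p$ and commutes with every $\F_p$-automorphism $\gamma$ of $Y$ preserving $S$. If $m=1$, the point $x_0$ where $\varphi\neq\sigma$ is fixed by $\sigma$ and by all such $\gamma$. We note that
\begin{equation}\label{parity}
m=0\quad\text{if $p$ is odd, $s$ is even and some such $\gamma$ is an involution.}
\end{equation}
Indeed, otherwise the second fixed point of $\gamma$ would lie in $S$. It would be fixed by $\sigma$, hence by $\varphi$, and then $\varphi$ would fix $x_0$ as well.

Call an automorphism of $Y$ \emph{modular} if it is a composite of diamond operators, Atkin--Lehner operators and, when $4\mid M$, the map $z\mapsto z+\frac12$. Since the reduction is totally degenerate, the trace of an automorphism on $H^1(X)$ is twice its trace on $H_1$ of the dual graph. The operator $w_p$ exchanges the components and permutes the nodes by $\sigma$, up to a diamond operator. If $\varphi$ were modular, we could lift it to $X$ and obtain an automorphism exchanging the components and fixing every node. This automorphism would have trace $-2g$, making $X$ hyperelliptic. So $\varphi$ is not modular.

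\emph{The case $Y=X_0(M)$.} Let $\nu(w)$ be the number of complex fixed points of an Atkin--Lehner involution $w$ of $X_0(N)$, and $b$ the number of nodes that it fixes. By the Lefschetz formula, $\nu(w)=4-2b$ if $w$ preserves the components, and $\nu(w)=2b$ otherwise. In the second case $b\leq2+m$, as $\varphi$ is not modular. So $\nu(w)\leq4+2m$ for all $w$.

The levels with this property are listed in \cite[\S\S3.1--3.2]{DN}. Those of the form $pM$ with $X_0(M)$ of genus $0$ and $X_0(N)$ not hyperelliptic are $N=34,43,45$ when $3\leq g\leq4$ and all $\nu(w)\leq4$. When $g\geq5$ and all $\nu(w)\leq6$, they are
\begin{gather*}
52,\ 57,\ 58,\ 67,\ 73,\ 76,\ 85,\ 88,\ 93,\ 97,\ 106,\ 109,\\
148,\ 157,\ 163,\ 172,\ 193,\ 232,\ 268,\ 277,\ 397,\ 652.
\end{gather*}

Set aside $N=34,43,45,58,67,73$. Lemma~\ref{ode} applies to all the other levels. Indeed, for $N=52,57,85,88,232$ we have $m=0$ by \eqref{parity}, and $(r,s^*)$ is $(3,6)$, $(3,6)$, $(4,8)$, $(4,10)$, $(4,28)$ respectively. For the rest, $M\leq4$, $r=3$ and $s^*\geq8$.

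In each of these cases, an automorphism as in the conclusion of the lemma is modular, which is a contradiction. For $M\leq3$ it is $1$ or $w_M$. The same holds for $M=5$ and $p=17$, where the cusps are $0,\infty$ and the elliptic points are the roots of $t^2+22t+125$. For $M=4$ and $M=8$ the cusps form a triple and a harmonic quadruple. Their symmetry groups, of orders $6$ and $8$, are generated by $w_M$ and $z\mapsto z+\frac12$.

For the six remaining levels, $S$ is the set of roots of the polynomial in Table~\ref{polys}. We use the coordinates $j$ on $X_0(1)$, $x$ on $X_0(2)$ and $t$ on $X_0(9)$, where
\[
j=\frac{64(5-3x)^3}{(1-x)(1+x)^2},\qquad j=\frac{t^3(t^3-24)^3}{t^3-27}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{r|r|l}
$N$&$p$&factorization over $\F_p$\\\hline
34&17&$(x-4)(x+4)(x^2+3)$\\
43&43&$(j+2)(j+35)(j^2+19j+16)$\\
45&5&$t(t+1)(t^2-t+1)$\\
58&29&$x(x-8)(x+8)(x^2+8x+13)(x^2-8x+13)$\\
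67&67&$(j+1)(j+14)(j^2+8j+45)(j^2+44j+24)$\\
73&73&$(j+17)(j+64)(j^2+57j+8)(j^2+68j+9)$
\end{tabular}
\caption{Supersingular points}\label{polys}
\end{table}

In the first three rows $\varphi$ would fix the rational roots and exchange the other two. For the roots of $T^2+bT+c$ and $T^2+b'T+c'$, this requires $2(c+c')-bb'=0$. The values are $8$, $28$ and $3$ respectively.

In the last three rows $\varphi$ would exchange the roots of each quadratic factor and fix at least one rational root. The involution exchanging these roots has as fixed points the roots of $x^2-13$, of $36j^2-42j-46$ and of $11j^2+2j-31$ respectively. None of the rational roots in the table is among them.

\emph{The case $Y\neq X_0(M)$.} Either $Y=X_1(5)$ or $\mu'\geq24$. If $Y=X_1(5)$, then $s=p-1$ and $p\geq7$, so $m=0$ by \eqref{parity}. As $\varphi$ commutes with the diamond operators, it descends to an automorphism of $X_0(5)$ inducing $\sigma$. By the previous case $X_0(5p)$ is hyperelliptic. So $p=7$, the hyperelliptic involution is $w_{35}$, and $\varphi$ lifts $w_5$. Thus $\varphi$ is modular, a contradiction.

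Finally let $\mu'\geq24$. The equation $\varphi(x)=x^p$ has at most $p+1$ solutions, so $2(p-1)\leq s\leq p+1+m$. This forces $m=0$, $p=3$, $s=4$ and $\mu'=24$. If $Y=X_1(7)$, then $X=X_{\gen8}(21)$ is hyperelliptic. Otherwise $Y=X_1(8)$. In the Tate normal form with $b=(2t-1)(t-1)$ and $c=b/t$, the Hasse invariant $(1-c)^2-4b$ vanishes at the roots of $t^4+t^3-t^2-t-1$. But an equation $\varphi(t)=t^3$, cleared of denominators, has no term in $t^2$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4}}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
For $p\nmid N$ these are the theorems of \cite{DN}. Suppose that $p$ divides $N$ exactly once. By the classification over $\C$ recalled in the introduction, the pairs in question are the exceptional pairs of Section~\ref{sec:check}. These are determined by Propositions~\ref{positive} and~\ref{rational}.
\end{proof}

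\begin{proof}[Proof of Theorem \ref{t3}]
The cases $n=0$ and $n=1$ follow from Propositions~\ref{igusa} and~\ref{iwahori}. Let $n\geq2$, put $a=\lfloor n/2\rfloor$, and let $x$ be the line spanned by the column vector $(1,p^a)$. Suppose that a matrix in $\SL_2(\Z_p)$, upper triangular modulo $p^n$, acts on $x$ by $\lambda$. Both of its diagonal entries are congruent to $\lambda$ modulo $p^a$, so
\begin{equation}\label{square}
\lambda^2\equiv1\pmod{p^a}.
\end{equation}
Such $\lambda$ form a subgroup of index at least $p^a/8$ in $\Z_p^\times$. Hence $J(x)$ has index at least $p^a\mu'/8$, and the bound follows from \eqref{component} and Proposition~\ref{igusa}. The bound in terms of $N$ follows since $\mu'\geq M$ and $a\geq n/3$.

For $X_1(p)$, let $\alpha^{p-1}=A$ as before, and take the function $(E_4^3-E_6^2)/\alpha^{12}$ on each component. Its poles are at the nodes and have orders $6/e_x$, which add up to $(p-1)/2$. Lemma~\ref{sufficient} gives the upper bound.

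By Edixhoven \cite{Edi}, $X_0(p^2)$ has a semistable reduction of the following form. There are four disjoint vertical components: two lines, and two copies of the Igusa curve of degree $(p-1)/2$ over the $j$-line. For each of the $s$ supersingular values $j_0$ there is a horizontal component of genus at most $(p-1)/2$. It meets each vertical component once, and it meets the Igusa curves at their points above $j_0$. There are no other intersections.

Map the Igusa curves to a line by $j$. Map each vertical line to the same line by a general polynomial of degree $s+1$ that takes the value $j_0$ at the node belonging to $j_0$, for every $j_0$. Such a polynomial is unramified above these values. Attach a new target line at each $j_0$. Map the horizontal component to it by a function whose poles are the four nodes, with orders $\frac{p-1}2,\frac{p-1}2,1,1$. This function exists by Riemann--Roch. At the other preimages of $j_0$ attach copies of the new line. Lemma~\ref{sufficient} now gives $\gon_pX_0(p^2)\leq p-1+2(s+1)\leq2p$.
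\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that $\gon_pX_\Gamma\leq d$. It is enough to bound the index of $\Gamma$ in terms of $d$. With $G$ as in \S\ref{ss:bad}, let $\mu'$ be the index of its projection to $K^p$, and put $H=G\cap\SL_2(\Z_p)$. The index of $\Gamma$ is $\mu'[\SL_2(\Z_p):H]$. Let $\Lambda_x\leq\Z_p^\times$ be the group of scalars by which elements of $H$ act on a line $x$. By \eqref{component} and Proposition~\ref{igusa},
\begin{equation}\label{lambda}
\mu'\,[\Z_p^\times:\Lambda_x]<96d\qquad\text{for every }x.
\end{equation}
This bounds $\mu'$. We show that $H=\SL_2(\Z_p)$ if $p>960d$, and that for each fixed $p$ there are finitely many possibilities for $H$.

Let $p>960d$. By \eqref{lambda}, every line in $\F_p^2$ is an eigenline of an element of $\overline H=H\bmod p$ whose eigenvalue has order greater than $10$. So $\overline H$ is neither exceptional nor contained in the normalizer of a Cartan subgroup. By Dickson's classification, either $\overline H=\SL_2(\F_p)$, in which case $H=\SL_2(\Z_p)$, or $\overline H$ lies in a Borel subgroup and contains its unipotent radical.

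In the second case, conjugate so that this Borel subgroup is upper triangular. Let $U\leq\SL_2(\Z_p)$ consist of the matrices that are upper unipotent modulo $p$. The Frattini quotient of this pro-$p$ group is $\F_p^2$, through
$\left(\begin{smallmatrix}*&b\\c&*\end{smallmatrix}\right)\mapsto(b,c/p)$.
After a further conjugation, $H$ is generated by $H\cap U$ and a diagonal matrix of finite order greater than $10$. This matrix acts on the two coordinates by distinct scalars. The first coordinate is non-zero on $H\cap U$. So is the second, since otherwise $H$ would be upper triangular modulo $p^2$, and \eqref{square} would contradict \eqref{lambda}. Hence $H\cap U$ surjects onto $\F_p^2$, and $U\leq H$. As $G$ normalizes $H$, the group $\Gamma$ has Iwahori level at $p$. Proposition~\ref{iwahori} gives $p+1<96d$, a contradiction.

Now fix $p$, and suppose that infinitely many distinct open subgroups $H_i$ satisfy \eqref{lambda}. There is a $\lambda\in\Z_p^\times$ of infinite order lying in all their groups $\Lambda_x$. After passing to a subsequence, the image of $H_i$ modulo each $p^n$ is eventually constant. These images define a closed subgroup $H_\infty$. By compactness, for each $x$ some element of $H_\infty$ acts on $x$ by $\lambda$.

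Suppose that $H_\infty$ is not open. Then its Lie algebra is solvable, so a subgroup of finite index fixes a line $x_0$ over $\overline\Q_p$. Replacing $\lambda$ by a power, we find for each $x$ an element $h_x\in H_\infty$ that acts on $x$ by $\lambda$ and fixes $x_0$. For $x\neq x_0$ it acts on $x_0$ by $\lambda^{-1}$, so $x_0$ is defined over $\Q_p$. Let $x$ tend to $x_0$. A limit point of the $h_x$ acts on $x_0$ both by $\lambda$ and by $\lambda^{-1}$, which is impossible.

So $H_\infty$ contains the principal congruence subgroup of level $p^n$ for some $n\geq2$. A closed subgroup with the same image as $H_\infty$ modulo $p^{n+1}$ also contains this subgroup, and hence equals $H_\infty$. Thus $H_i=H_\infty$ for all large $i$, a contradiction.
\end{proof}

\end{document}
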